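\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dss}{\frac{\mathrm{d}s}{s}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary estimates from explicit barriers]{Boundary estimates in \texorpdfstring{$C^1$}{C1} domains from explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Torres-Latorre's nondegeneracy and regularity estimates for non-divergence elliptic equations in $C^1$ domains. Each of the two estimates at a boundary point follows from one comparison with an explicit function. Neither requires the boundary Harnack inequality or an induction over scales, even when the right-hand side is only in $L^n$.
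\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

At a boundary point with an interior tangent ball, a positive solution of a non-divergence elliptic equation grows at least linearly. This was shown by Hopf \cite{Hop52} and Oleinik \cite{Ole52} in 1952, and the proof consists of writing down a subsolution and applying the maximum principle. The ball can be replaced by a $C^{1,\mathrm{Dini}}$ paraboloid, but without the Dini condition linear growth may fail.

Torres-Latorre \cite{Tor} recently quantified this failure for operators with bounded measurable coefficients: in a $C^1$ domain with modulus $\omega$, linear growth holds from above and below up to a factor $\exp(\pm C\int_\rho\omega(s)\,\dd s/s)$ at scale $\rho$. That proof constructs an auxiliary solution at every dyadic scale and compares consecutive ones. It leads one to ask:

\smallskip
\textit{Do these estimates follow from a single barrier, as the classical lemma does?}
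\smallskip

We show that they do. The estimates are those of \cite[Theorems 1.1 and 1.2]{Tor}, and the contribution of this note is their proof.

\subsection{Main results}
We consider operators with measurable coefficients
\begin{equation}\label{eq:L}
\cL u=\sum_{i,j=1}^n a_{ij}(x)\p^2_{ij}u,\qquad 0<\lambda I\le A(x)=(a_{ij}(x))\le\Lambda I,
\end{equation}
and call a constant \emph{universal} if it depends only on $n$, $\lambda$ and $\Lambda$. We fix
$$K:=\frac{64n\Lambda}{\lambda},\qquad \delta:=\frac1{2K}.$$
Given a modulus of continuity $\omega$ on $[0,t_0)$, we let $r_0$ be any number such that
\begin{equation}\label{eq:r0}
0<r_0\le\tfrac18,\qquad 2r_0<t_0,\qquad \omega(2r_0)\le\delta/4.
\end{equation}
The remaining terminology is in Section \ref{sect:setting}. We begin with the lower bound.

\begin{thm}\label{thm:hopf}
Suppose that $\Omega$ satisfies the interior $C^1$ condition at $0$ with modulus $\omega$, and that $u\ge0$ solves $\cL u=0$ in $\Omega$. Then, with a universal constant $C$,
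$$\frac{u(\rho e_n)}{\rho}\ge\frac1C\,\frac{u(re_n)}{r}\exp\left(-K\int_\rho^{2r}\omega(s)\dss\right)\qquad\text{for }0<\rho<r\le r_0.$$
\end{thm}

The upper bound allows a source term and boundary data.

\begin{thm}\label{thm:upper}
Suppose that $\Omega$ satisfies the exterior $C^1$ condition at $0$ with modulus $\omega$, and that $u\in C(\overline\Omega\cap B_1)$ solves
$$\cL u=f\ \text{ in }\Omega\cap B_1,\qquad u=g\ \text{ on }\p\Omega\cap B_1.$$
Assume that $f\in L^n$ and that $g$ is $C^{1,\omega_g}$ at $0$. Put
$$\omega_f(s):=\sup_{x\in\Omega\cap B_1}\|f\|_{L^n(B_s(x))},\qquad v:=u-g(0)-\nabla g(0)\cdot x.$$

\textup{(a)} With a universal constant $C$, for $0<\rho<r\le r_0$,
$$\frac{\|v\|_{L^\infty(B_\rho)}}{\rho}\le C\left(\frac{\|v\|_{L^\infty(B_r)}}{r}+\int_\rho^{2r}[\omega_f+\omega_g](s)\dss\right)\exp\left(K\int_\rho^{2r}\omega(s)\dss\right).$$

\textup{(b)} Suppose that the hypotheses on $\Omega$ and $g$ hold at every $z\in\p\Omega\cap B_{3/4}$, and that $A$ is uniformly continuous. Let $M:=\|u\|_{L^\infty(B_1)}+\sup_z|\nabla g(z)|$. Then
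$$|u(x)-u(y)|\le\tilde\omega(|x-y|)\qquad\text{for }x,y\in\overline\Omega\cap B_{1/2},\quad 0<|x-y|\le r_0,$$
where
$$\tilde\omega(t):=Ct\left(M+\int_t^{2r_0}[\omega_f+\omega_g](s)\dss\right)\exp\left(K\int_t^{2r_0}\omega(s)\dss\right)$$
is a modulus of continuity near $0$. Here $C$ depends only on $n,\lambda,\Lambda,r_0$ and the modulus of continuity of $A$.

\textup{(c)} Suppose moreover that for each such $z$, in suitable coordinates, $\p\Omega\cap B_{r_0}(z)$ is the graph of an $L$-Lipschitz function of $x'$ and $g$ is given as a function of $x'$. Then \textup{(b)} holds with $M=\|u\|_{L^\infty(B_1)}$, and with $C$ depending also on $L$.
\end{thm}

\begin{obs}
In \cite{Tor} the boundary is a Lipschitz graph and $g$ is treated as a function of $x'$, so that $\nabla g(0)\cdot x=\nabla g(0)\cdot x'$. Parts (a) and (c) are then the two assertions of \cite[Theorem 1.2]{Tor}. For the second one, we have spelled out two points that are implicit there and cannot be omitted.
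\begin{itemize}
\item The exterior condition is needed at all boundary points. A re-entrant corner away from $0$ produces solutions that fail to be $C^\alpha$ for some $\alpha<1$, whereas $\tilde\omega(t)=o(t^\alpha)$.
\item The constant in (c) depends on $L$, which is universally bounded in the proofs of \cite{Tor}. Indeed, $u=g=Lx_1$ satisfies $|u|\le1$ in the convex set $\{x_n>L|x_1|\}\cap B_1$.
\end{itemize}
\end{obs}

\begin{obs}
The argument gives slightly more than \cite{Tor}. Except in (c), $\Omega$ is any open set satisfying the one-sided condition, and in (b) and (c) the coefficients need not be Dini continuous. The proofs of the inequalities use only that $\omega$ is continuous, nondecreasing and satisfies \eqref{eq:r0}. They therefore also cover flat cones, $\omega\equiv L\le\delta/4$, and give the exponents $1\pm KL$.
\end{obs}

\subsection{Background}
We describe only the work closest to ours. The survey \cite{AN22} contains a full history.

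\subsubsection{Barriers}
Under a Dini condition, barriers on paraboloids were constructed by Khimchenko and Kamynin (see \cite{KK78} and the references in \cite{AN22}) and by Alvarado, Brigham, Maz'ya, Mitrea and Ziad\'e \cite{ABM11}. The method of composing a one-dimensional profile with a smooth substitute for the distance goes back to Pucci and V\'yborn\'y (see \cite[Section 2.2]{AN22}), and was developed by Lieberman \cite{Lie85}.

Our barriers are of this classical type. Profiles like our $F_\pm$ appear in \cite[Section 2]{Naz12}, where the non-Dini version of $F_-$ is recorded as a one-dimensional counterexample to the boundary point lemma. Replacing $\omega(t)/t$ by a monotone majorant is also a known device \cite[Remark 1.1]{AN22}.

\subsubsection{Iteration}
Other proofs in the Dini case proceed scale by scale, in the tradition of Ladyzhenskaya and Ural'tseva \cite{LU88}. Safonov \cite{Saf08} relies on the boundary Harnack inequality. Huang, Li and Wang \cite{HLW14} avoid it. Lian and Zhang \cite{LZ} treat both bounds, with an $L^n$ source in the upper one, by iterating Krylov's $C^{1,\alpha}$ estimate for a flat boundary.

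Without the Dini condition, the induction in \cite{Tor} rests on a localized regularized distance, auxiliary Dirichlet problems, the boundary Harnack inequality and an almost positivity lemma. Green function bounds are then used to reach the modulus $\tilde\omega$. The parabolic extension \cite{AT26} is built on the same induction.

\subsubsection{Strategy of proof}
We take a radial function $P\ge0$ with $D^2P\le4\kappa(|x|)I$, where $\kappa$ is a decreasing majorant of $\omega(t)/t$. The barriers are $F_\pm(d_\pm)$, where
$$d_\pm=\tfrac12(x_n\pm P),\qquad F_\pm''=\mp K\kappa F_\pm'.$$
When $\cL$ is applied, the curvature of $d_\pm$ costs a multiple of $\kappa(|x|)$, and the profile gains a multiple of $K\kappa(d_\pm)$. Since $d_\pm\le|x|$, the gain is larger. This requires $t\kappa(t)$ to be small, but it does not require $\kappa$ to be integrable. The exponential factor in both theorems is essentially $F_\pm'(\rho)$.

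The data are handled without iteration as well. After a normalization, $\omega_f$ and $\omega_g$ become a small part of the modulus that defines the barrier. The barrier is a strict supersolution, and this absorbs $f$ through one application of the ABP estimate near a maximum point (Lemma \ref{lem:comparison}). The only dyadic sum in the paper is in a standard interior estimate, used for Theorem \ref{thm:upper}(b).

\subsection{Plan of the paper}
Section \ref{sect:prelim} contains the definitions and the classical results that we quote. The barriers are constructed in Section \ref{sect:barriers}, and both theorems are deduced in Section \ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Setting}\label{sect:setting}
Let $\Omega\subset\R^n$ be open, $n\ge2$, and write $x=(x',x_n)$. Norms of $u$, $v$ and $f$ on a ball are taken over its intersection with $\Omega\cap B_1$. A \emph{modulus of continuity} is a continuous, strictly increasing function on an interval $[0,t_0)$ that vanishes at $0$. We take the same $t_0$ for $\omega$ and $\omega_g$. The function $\omega_f$ is nondecreasing, and by absolute continuity of the integral it is continuous and vanishes at $0$.

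\begin{defn}[\cite{Tor}]
The \emph{interior $C^1$ condition} with modulus $\omega$ holds at $z\in\p\Omega$ if, in orthonormal coordinates centred at $z$,
$$B_{t_0}\cap\{x_n>|x'|\omega(|x'|)\}\subset\Omega.$$
The \emph{exterior $C^1$ condition} holds if instead
$$B_{t_0}\cap\Omega\subset\{x_n\ge-|x'|\omega(|x'|)\}.$$
At $z=0$ we always work in these coordinates.
\end{defn}

\begin{defn}
The datum $g$ is $C^{1,\omega_g}$ at $z\in\p\Omega$ if there is a vector $\nabla g(z)$ with
\begin{equation}\label{eq:g}
|g(x)-g(z)-\nabla g(z)\cdot(x-z)|\le|x-z|\,\omega_g(|x-z|)
\end{equation}
for all $x\in\p\Omega\cap B_1\cap B_{t_0}(z)$.
\end{defn}

By Taylor's formula, \eqref{eq:g} holds for every function of $x$, or of $x'$, whose gradient has modulus of continuity $\omega_g$. In the second case $\nabla g(z)$ is horizontal.

Equations are understood in the $L^n$-viscosity sense \cite{CCKS96}. A continuous function $u$ satisfies $\cL u\ge f$ if
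$$\operatorname*{ess\,lim\,sup}_{x\to z}\,(\cL\varphi-f)(x)\ge0$$
whenever $\varphi\in W^{2,n}_{\mathrm{loc}}$ and $u-\varphi$ has a local maximum at $z$. We write $\cL u=f$ if also $\cL(-u)\ge-f$. Directly from the definition, $\cL u\ge f$ implies $\cL(u-\psi)\ge f$ for every $\psi\in W^{2,n}_{\mathrm{loc}}$ with $\cL\psi\le0$ a.e.

\subsection{Technical tools}
Theorem \ref{thm:hopf} uses the interior Harnack inequality of Krylov and Safonov, and Theorem \ref{thm:upper}(a) uses the Aleksandrov--Bakelman--Pucci (ABP) estimate. They need no other quoted result.

\begin{thm}[{\cite[Theorem 4.3]{CC95}}]\label{thm:harnack}
If $u\ge0$ and $\cL u=0$ in $B_R$, then $\sup_{B_{R/2}}u\le C\inf_{B_{R/2}}u$ with $C$ universal.
\end{thm}

\begin{thm}[{\cite[Proposition 3.3]{CCKS96}}]\label{thm:ABP}
Let $U$ be bounded and open, $f\in L^n(U)$, and let $w\in C(\overline U)$ satisfy $\cL w\ge f$ in $U$. Then, with $C_0$ universal,
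$$\sup_Uw\le\sup_{\p U}w+C_0\operatorname{diam}(U)\|f\|_{L^n(U)}.$$
\end{thm}

For part (b) we also use the following consequence of the interior $W^{2,p}$ theory and the Sobolev embedding.

\begin{thm}[{\cite[Corollary 9.18 and Theorem 9.11]{GT}}]\label{thm:gradient}
Let $A$ be continuous in $\overline B_R$, with $R\le1$. For any continuous boundary values there is a solution $h\in W^{2,2n}_{\mathrm{loc}}(B_R)\cap C(\overline B_R)$ of $\cL h=0$ attaining them. Every solution in this class satisfies
$$\|\nabla h\|_{L^\infty(B_{R/2})}\le CR^{-1}\|h\|_{L^\infty(B_R)},$$
where $C$ depends only on $n,\lambda,\Lambda$ and the modulus of continuity of $A$.
\end{thm}

A source term is added by the usual perturbation argument of Caffarelli \cite{Caf89} and Wang \cite{Wan06}, which we include for completeness.

\begin{lem}\label{lem:interior}
Let $u,f$ be as in Theorem \ref{thm:upper}, let $A$ be uniformly continuous, and let $B_R(x)\subset\Omega\cap B_{3/4}$. If $0<t=|x-y|<R$, then
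$$|u(x)-u(y)|\le Ct\left(\frac1R\osc_{B_R(x)}u+\int_t^{2R}\omega_f(s)\dss\right),$$
with $C$ depending on the same quantities as in Theorem \ref{thm:gradient}.
\end{lem}

\begin{proof}
We may assume that $u(x)=0$ and $t<R/2$. Let $R_k=2^{-k}R$ and $B^k=B_{R_k}(x)$, and let $h_k$ solve $\cL h_k=0$ in $B^k$ with $h_k=u$ on $\p B^k$. By Theorem \ref{thm:ABP}, $|u-h_k|\le CR_k\omega_f(R_k)$ in $B^k$. Theorem \ref{thm:gradient} then gives
\begin{align*}
|\nabla h_0|&\le CR^{-1}\osc_{B^0}u+C\omega_f(R)&&\text{in }B^1,\\
|\nabla(h_k-h_{k-1})|&\le C\omega_f(R_{k-1})&&\text{in }B^{k+1},\quad k\ge1.
\end{align*}
Choose $m\ge0$ with $R_{m+2}\le t<R_{m+1}$. Then
$$|u(x)-u(y)|\le t\sup_{B^{m+1}}|\nabla h_m|+CR_m\omega_f(R_m)\le Ct\left(\frac1R\osc_{B^0}u+\sum_{k=0}^m\omega_f(R_k)\right).$$
To conclude, note that $\omega_f(R_k)\le2\int_{R_k}^{2R_k}\omega_f(s)\,\dd s/s$.
\end{proof}

\section{Barriers}\label{sect:barriers}

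In this section $\mu:[0,1]\to[0,\delta]$ is any continuous nondecreasing function that is positive on $(0,1]$. For $0<t\le1$ and $|x|\le1$, define
\begin{align*}
\kappa(t)&:=\mu(1)+\int_t^1\frac{\mu(s)}{s^2}\,\dd s,& P(x)&:=4\int_0^{|x|}s\kappa(s)\,\dd s,\\
F_\pm(t)&:=\int_0^t\exp\left(\pm K\int_s^1\kappa\right)\dd s,& d_\pm(x)&:=\frac{x_n\pm P(x)}2,
\end{align*}
and $F_\pm(0):=0$. The function $\kappa$ is $C^1$ and decreasing. Bounding $\mu$ on $[t,1]$ by $\mu(t)$ from below and by $\delta$ from above, we get
\begin{equation}\label{eq:kappa}
\mu(t)\le t\kappa(t)\le\delta.
\end{equation}
Since $\kappa$ decreases, $P(x)\ge2|x|^2\kappa(|x|)$. As $4\delta\le\frac12$, it follows that
\begin{equation}\label{eq:P}
2|x|\mu(|x|)\le P(x)\le\tfrac12|x|,\qquad d_\pm(x)\le|x|.
\end{equation}
Our barriers are
$$\psi_\pm:=F_\pm(d_\pm)\qquad\text{on }\overline B_1\cap\{d_\pm\ge0\}.$$

\begin{prop}\label{prop:barriers}
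The profiles satisfy $F_-'\le1\le F_+'$ and, for $0<\rho\le1$,
\begin{equation}\label{eq:size}
\begin{aligned}
F_+(\rho)&\le4\rho\exp\left(K\int_\rho^1\mu(s)\dss\right),\\
F_-(\rho/4)&\ge\frac\rho{20}\exp\left(-K\int_\rho^1\mu(s)\dss\right).
\end{aligned}
\end{equation}
In $B_1\cap\{d_\pm>0\}$, the function $\psi_\pm$ is $C^2$ and
\begin{equation}\label{eq:strict}
\pm\cL\psi_\pm\le-2n\Lambda\,\frac{\mu(|x|)}{|x|}\,F_\pm'(d_\pm).
\end{equation}
\end{prop}

\begin{proof}
The inequalities $F_-'\le1\le F_+'$ are clear. For $0<s\le\rho$, \eqref{eq:kappa} and $K\delta=\frac12$ give $K\int_s^\rho\kappa\le\frac12\log(\rho/s)$, that is,
$$F_+'(s)\le(\rho/s)^{1/2}F_+'(\rho),\qquad F_-'(s)\ge(s/\rho)^{1/2}F_-'(\rho).$$
Integrating, $F_+(\rho)\le2\rho F_+'(\rho)$ and $F_-(\rho/4)\ge\rho F_-'(\rho)/12$. Now \eqref{eq:size} follows because, by Fubini's theorem,
$$\int_\rho^1\kappa=(1-\rho)\mu(1)+\int_\rho^1\frac{s-\rho}{s^2}\,\mu(s)\,\dd s\le\delta+\int_\rho^1\mu(s)\dss.$$

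The set $\{d_\pm>0\}$ does not contain the origin, and for $x\ne0$,
$$\nabla P=4\kappa(|x|)x,\qquad D^2P=4\kappa(|x|)I+4\kappa'(|x|)\frac{x\otimes x}{|x|}\le4\kappa(|x|)I.$$
Hence $|\nabla P|\le\frac12$, $|\nabla d_\pm|\ge\frac14$, and $\pm\cL d_\pm=\frac12\cL P\le2n\Lambda\kappa(|x|)$. Using $F_\pm''=\mp K\kappa F_\pm'$ and $\kappa(d_\pm)\ge\kappa(|x|)$, we obtain
\begin{align*}
\pm\cL\psi_\pm&=F_\pm'(d_\pm)\big[\pm\cL d_\pm-K\kappa(d_\pm)\,A\nabla d_\pm\cdot\nabla d_\pm\big]\\
&\le F_\pm'(d_\pm)\,\kappa(|x|)\left(2n\Lambda-\frac{K\lambda}{16}\right)=-2n\Lambda\,\kappa(|x|)F_\pm'(d_\pm).
\end{align*}
Together with \eqref{eq:kappa}, this is \eqref{eq:strict}.
\end{proof}

The strict inequality in \eqref{eq:strict} allows $\psi_+$ to dominate solutions whose source is small only in the $L^n$ sense.

\begin{lem}\label{lem:comparison}
There is a universal $\varepsilon>0$ with the following property. Let $D$ be an open subset of $B_1\cap\{x_n\ge-|x|\mu(|x|)\}$, and let $w\in C(\overline D)$ satisfy
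$$\cL w\ge f\ \text{ in }D,\qquad w\le\varepsilon|x|\mu(|x|)\ \text{ on }\p D,$$
where $\|f\|_{L^n(D\cap B_t(z))}\le\varepsilon\mu(t)$ for all $z\in D$ and $0<t\le1$. Then $w\le\psi_+$ in $D$.
\end{lem}

\begin{proof}
Take $\varepsilon=\min\{\frac14,\frac1{16C_0}\}$, with $C_0$ from Theorem \ref{thm:ABP}. Since $D$ is open and $\mu<1$, we have $0\notin D$. By \eqref{eq:P}, $\psi_+\ge d_+\ge\frac12|x|\mu(|x|)$ in $\overline D$. Thus $d_+>0$ in $D$, and
\begin{equation}\label{eq:margin}
w-\psi_+\le-\tfrac14|x|\mu(|x|)\quad\text{on }\p D.
\end{equation}
Suppose that $m:=\max_{\overline D}(w-\psi_+)>0$. The maximum is attained at some $z\in D$. Set
$$t:=\frac{|z|}2,\qquad U:=D\cap B_t(z),\qquad q(x):=\frac{\mu(t)}{4t}|x-z|^2.$$
In $\overline U$ we have $t\le|x|\le3t$. Therefore, by \eqref{eq:strict} and $F_+'\ge1$,
$$\cL q\le2n\Lambda\frac{\mu(t)}{4t}\le2n\Lambda\frac{\mu(|x|)}{|x|}\le-\cL\psi_+\quad\text{in }U,$$
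and $W:=w-\psi_+-q$ satisfies $\cL W\ge f$ in $U$. Moreover, $W\le m-\frac14t\mu(t)$ on $\p U$. On $\p B_t(z)$ this holds because $q=\frac14t\mu(t)$, and on $\p D$ it follows from \eqref{eq:margin}. The ABP estimate now gives
$$m=W(z)\le m-\tfrac14t\mu(t)+2C_0\varepsilon\,t\mu(t)<m,$$
a contradiction.
\end{proof}

\section{Nondegeneracy and regularity estimates}\label{sect:proofs}

The substitution $u\mapsto u(r\,\cdot)/r$, $f\mapsto rf(r\,\cdot)$ preserves the ellipticity constants, and replaces $\omega,\omega_f,\omega_g$ by $\omega(r\,\cdot),\omega_f(r\,\cdot),\omega_g(r\,\cdot)$. In Theorems \ref{thm:hopf} and \ref{thm:upper}(a) we may therefore assume that $r=1$, that $\omega(2)\le\delta/4$, and that the hypotheses hold in $B_2$.

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
We use the construction of Section \ref{sect:barriers} with
$$\mu(s):=\omega(s)+\frac\delta2s,\qquad D:=B_1\cap\{d_->0\}.$$
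In $\overline D$ we have $x_n\ge P(x)\ge2|x|\mu(|x|)$. Hence $\overline D\setminus\{0\}\subset\Omega$, and $\overline D\cap\p B_1$ lies in the convex set $S:=\overline B_1\cap\{x_n\ge\delta\}$.

Every ball of radius $\delta/2$ centred in $S$ is contained in $B_2\cap\{x_n>\delta/2\}$, which is a subset of $\Omega$. Applying Theorem \ref{thm:harnack} along segments from $e_n$, we find a universal $c>0$ such that
$$u\ge m:=c\,u(e_n)\quad\text{on }S.$$

We claim that $u\ge m\psi_-$ in $D$, and we may assume that $m>0$. We have $\psi_-\le1$ on $\p D\cap\p B_1$ and $\psi_-=0$ on the rest of $\p D$. Since $u\ge0$, it follows that $\liminf(u-m\psi_-)\ge0$ at every point of $\p D$. If the claim failed, $u-m\psi_-$ would have an interior minimum. But by \eqref{eq:strict}, $\cL\psi_-$ is bounded below by a positive constant near that point, and this contradicts $\cL u=0$.

By \eqref{eq:P}, $d_-(\rho e_n)\ge\rho/4$. So $\rho e_n\in D$, and \eqref{eq:size} yields
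\[
u(\rho e_n)\ge mF_-(\rho/4)\ge\frac{c}{20}\,u(e_n)\,\rho\exp\left(-\frac14-K\int_\rho^1\omega(s)\dss\right).\qedhere
\]
\end{proof}

For the upper bound, we put all the data into the modulus $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(a) Let $D:=\Omega\cap B_1$. We may assume that $v\not\equiv0$ in $D$. Set
$$\sigma(s):=\omega_f(s)+\omega_g(s)+s\|v\|_{L^\infty(D)},\qquad N:=\int_\rho^2\sigma(s)\dss.$$
Then $\cL v=f$ in $D$, and $|v|\le|x|\sigma(|x|)$ on all of $\p D$. Since $\sigma$ is increasing, $\sigma(1)\le N/\log2\le2N$. Hence
$$\mu:=\omega+\frac\delta{4N}\sigma$$
satisfies $0<\mu\le\delta$ on $(0,1]$, and
$$\int_\rho^1\mu(s)\dss\le\int_\rho^1\omega(s)\dss+\frac\delta4.$$
The exterior condition gives $D\subset\{x_n\ge-|x|\mu(|x|)\}$, so Lemma \ref{lem:comparison} applies to both functions $w=\pm\frac{\varepsilon\delta}{4N}v$. Using $d_+\le|x|$ and \eqref{eq:size}, we conclude that in $D\cap B_\rho$,
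$$|v|\le\frac{4N}{\varepsilon\delta}\,\psi_+\le\frac{4N}{\varepsilon\delta}F_+(\rho)\le CN\rho\exp\left(K\int_\rho^1\omega(s)\dss\right).$$
This proves (a), because $N\le2\|v\|_{L^\infty(D)}+\int_\rho^2[\omega_f+\omega_g](s)\,\dd s/s$.

\smallskip
(b) We return to the original variables and write $\tilde\omega(t)=Ct\,\Theta(t)$. The function $\Theta$ is nonincreasing, and $\Theta\ge M$. The proof of (a) uses the equation only in $B_r$, so it applies with $r=r_0$ at every $z\in\p\Omega\cap B_{3/4}$. Adding back the affine part of $u$, we get
\begin{equation}\label{eq:osc-z}
\osc_{\overline\Omega\cap B_s(z)}u\le Cs\,\Theta(s)\qquad\text{for }0<s<r_0.
\end{equation}
Fix $x\in\overline\Omega\cap B_{1/2}$ and let $R:=\min\{\dist(x,\p\Omega),r_0/4\}$. Then
\begin{equation}\label{eq:osc-x}
\osc_{\overline\Omega\cap\overline B_s(x)}u\le Cs\,\Theta(s)\qquad\text{for }R\le s\le r_0,\ s>0.
\end{equation}
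Indeed, for $s\ge r_0/4$ this follows from $\Theta\ge M$. For $s<r_0/4$ we have $\overline B_s(x)\subset B_{3s}(z)$, where $z$ is a boundary point nearest to $x$, and we apply \eqref{eq:osc-z}.

Now let $t=|x-y|\in(0,r_0]$. If $t\ge R$, the desired bound is \eqref{eq:osc-x} with $s=t$. If $t<R$, Lemma \ref{lem:interior} and \eqref{eq:osc-x} with $s=R$ give
$$|u(x)-u(y)|\le Ct\left(\Theta(R)+\int_t^{2R}\omega_f(s)\dss\right)\le Ct\,\Theta(t).$$
Finally, as observed in \cite{Tor}, for small $t$ one has
$$t(\log\tilde\omega)'(t)=1-\frac{[\omega_f+\omega_g](t)}{M+\int_t^{2r_0}[\omega_f+\omega_g](s)\,\dd s/s}-K\omega(t)\ge\frac12.$$
Thus $\tilde\omega$ is strictly increasing near $0$ and tends to $0$.

\smallskip
(c) Suppose that $\nabla g(z)\ne0$, and let $\ell:=r_0/(2+2L)$. Choose the point $x$ of the graph for which $x'-z'$ has length $\ell$ and the direction of the horizontal vector $\nabla g(z)$. Then $|x-z|<r_0$, and \eqref{eq:g} gives
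$$\ell\,|\nabla g(z)|\le2\|u\|_{L^\infty(B_1)}+r_0\omega_g(r_0)\le2\|u\|_{L^\infty(B_1)}+2r_0\int_{r_0}^{2r_0}\omega_g(s)\dss.$$
For $t\le r_0$, the term $\sup_z|\nabla g(z)|$ in $\tilde\omega(t)$ can therefore be absorbed by the other two.
\end{proof}

\end{document}
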